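\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Enc}{Enc}

\title{Tight Separations between Online and Offline Adversaries in Property Testing}
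\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much harder property testing can be when an $\alpha$ fraction of the input is erased \emph{offline}, before the tester starts, than when $t$ symbols are erased or corrupted \emph{online}, after each query. Among properties of $n$-bit strings with constant-query online testers, the largest offline query complexity is $\Theta(\alpha n/t)$ whenever $\alpha n/t$ exceeds a constant. The lower bound strengthens the separation of Kelman, Linder, and Raskhodnikova (ITCS 2025) and gives a gap of $O(1)$ versus $\Omega(n)$ queries. The matching upper bound comes from a general transformation of online testers into offline testers.

We also answer an open question of the same authors. Online testing can take exponentially fewer queries than offline testing even if every online tester accumulates more erasures than the offline adversary may make. Our transformation shows that an exponential gap is the largest possible. Finally, we raise their lower bound on the number of random bits needed by online testers from $\widetilde\Omega(\sqrt n)$ to $\Omega(n)$.
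\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester~\cite{RS96,GGR98} reads a few symbols of a long input and decides whether the input has a given property or is far from having it. Several models let an adversary interfere with this process. In the \emph{offline} models, the adversary erases~\cite{DRTV18} or corrupts~\cite{PRR06} an $\alpha$ fraction of the input ahead of time. In the \emph{online} models of Kalemaj, Raskhodnikova, and Varma~\cite{KRV23}, it watches the tester and manipulates $t$ symbols after every query.

Neither kind of adversary is stronger than the other. Sortedness is easy to test with offline erasures and impossible to test with online erasures~\cite{KRV23}. In the other direction, Kelman, Linder, and Raskhodnikova~\cite{KLR25} constructed, for every constant $\ell$, a property of $n$-bit strings that has a constant-query tester in the presence of $t$ online corruptions per query, but requires
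\begin{equation}\label{eq:klr}
\Omega\Big(\frac{n}{t\cdot\poly(\log^{(\ell)}(n/t))}\Big)
\text{ queries offline when }
\alpha=\Omega\Big(\frac1{\log^{(\ell)}(n/t)}\Big).
\end{equation}
Here $\log^{(\ell)}$ is the $\ell$-fold iterated logarithm. To our knowledge, this is the strongest previous separation in this direction.

Three questions remain. Can the offline complexity be linear in $n$? Must the separation deteriorate as $t$ grows, or is the factor $1/t$ caused by the repetition code used in the construction? And does the online tester win only because it finishes before its adversary has made $\alpha n$ erasures? The last question was posed in \cite[Section 1.1.1]{KLR25}. We answer all three.

\subsection{Our results}

In the informal statements below, the proximity parameter $\eps$ is a fixed small constant and all properties are over the binary alphabet.

\subsubsection{Query complexity: The optimal separation}

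Our first theorem removes the iterated logarithms from \eqref{eq:klr}, together with the restriction on~$\alpha$.

\begin{theorem}[Informal version of Theorem~\ref{thm:sep}]\label{thm:sep-intro}
For all $\alpha=\alpha(n)$ and $t=t(n)$, some property is testable with a constant number of queries under $t$ online corruptions per query, but requires $\Omega(\alpha n/t)$ queries under $\alpha n$ offline erasures.
\end{theorem}

For constant $\alpha$ and $t$, the gap is $O(1)$ versus $\Omega(n)$. Our online tester makes $O(1/\eps)$ queries, compared with $(2/\eps)^{O(\ell)}$ in~\cite{KLR25}. The proof is short and uses no PCP machinery. An input consists of a message and its encoding by a sparse generator matrix, both written with repetitions. With the message at hand, a bit of the encoding can be checked with four queries. Once the message is erased, any small constant fraction of the encoding looks uniformly random.

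Our main technical result is that no property does better.

\begin{theorem}[Informal version of Theorem~\ref{thm:sim}]\label{thm:sim-intro}
Every property that is testable with $q$ queries under $t$ online erasures per query is testable with $2^{O(q)}(1+\alpha n/t)$ queries under $\alpha n$ offline erasures. If the online tester is nonadaptive, then $\poly(q)(1+\alpha n/t)$ queries suffice.
\end{theorem}

For constant $q$, Theorems~\ref{thm:sep-intro} and~\ref{thm:sim-intro} match up to a constant factor, simultaneously in $n$, $t$, and $\alpha$. To prove Theorem~\ref{thm:sim-intro}, we view the acceptance probability of the online tester as the value of a constraint satisfaction problem. Predictable queries can be erased, so the constraints of this problem are well spread. We deduce that a nearly optimal completion of an erased input can be computed locally from $O(1+\alpha n/t)$ bits of advice. The offline tester tries all advice strings on one common set of queries.

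\subsubsection{Query complexity: More erasures online than offline}

Say that a $q$-query online tester \emph{accumulates} $qt$ erasures. The open question of~\cite{KLR25} asks for a property that is easier online than offline, although every online tester for it accumulates at least $\alpha n$ erasures.

\begin{theorem}[Informal version of Corollary~\ref{cor:budget}]\label{thm:budget-intro}
For every $t=o(n)$ and every constant $C$, there are a property and an erasure fraction $\alpha$ such that the online query complexity is $\Theta(\log(n/t))$, every online tester accumulates at least $C\alpha n$ erasures, and the offline query complexity is $\Omega(n/t)$.
\end{theorem}

If $qt\ge\alpha n$, then Theorem~\ref{thm:sim-intro} gives an offline tester with $2^{O(q)}$ queries. So the exponential gap in Theorem~\ref{thm:budget-intro} is optimal up to the constant in the exponent, and so is the dependence on $q$ in Theorem~\ref{thm:sim-intro}. In our construction, a short pointer tells the tester which local checks to perform. The online tester reads the pointer first and is unaffected if the pointer is destroyed later. The offline tester never sees it.

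\subsubsection{Randomness complexity}

Offline testers need only $O(\log n)$ random bits~\cite{GS10}. The second result of~\cite{KLR25} is a property over the alphabet $[n]$ that is testable online, but only with $\widetilde\Omega(\sqrt n)$ random bits. Applying their argument to the code behind Theorem~\ref{thm:sep-intro} gives a larger bound.

\begin{theorem}[Informal version of Theorem~\ref{thm:rand}]
For every $k$ between a large constant and a small constant multiple of $n/t$, some property is testable with $O(k)$ queries in both erasure models, but requires $\Omega(k\log(t+1))$ random bits online. For $t=1$, this reaches $\Omega(n)$ random bits.
\end{theorem}

\begin{remark}
Our results concern queries and random bits, and we make no claims about running time. The separating properties are obtained by the probabilistic method and depend on the erasure parameters. We have not optimized constants.
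\end{remark}

\subsection{Related work}

\paragraph{Separations from the standard model}
Fischer and Fortnow~\cite{FF06} separated tolerant from standard testing by attaching a PCP of proximity to a hard property. Dixit et al.~\cite{DRTV18} adapted this approach to erasures. Ben-Eliezer, Fischer, Levi, and Rothblum~\cite{BFLR20} improved the gap to $O(1)$ versus $n/\poly(\log^{(\ell)}n)$, and \cite{KLR25} obtained \eqref{eq:klr} by applying a repetition code to their property. Section~\ref{sec:sep} keeps both ideas, the attached proof and the repetition. The sparse matrices it uses go back to Gallager~\cite{Gal63}. Sparse linear systems and dual distance are familiar sources of testing lower bounds~\cite{BOT02,BHR05}. Our observation is that, for a code with a sparse generator matrix, the message is already a PCP of proximity of linear length. This also improves the gap of~\cite{BFLR20} to $O(1)$ versus $\Omega(n)$.

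\paragraph{Online testers}
Most work in the online model treats specific properties, notably low-degree polynomials~\cite{KRV23,MZ24,BKMR24,KMZ26}. Our tester in Section~\ref{sec:budget} samples uniformly within chosen subsets of the domain, as do the semi-sample-based testers of~\cite{KMZ26}. The adversary that erases the likeliest next queries, which we use in Sections~\ref{sec:sim} and~\ref{sec:rand}, is taken from the randomness lower bound of~\cite{KLR25}. We know of no earlier general transformation of online testers into offline testers for $t\ll\alpha n$.

\paragraph{Sampling in constraint satisfaction}
Guessing an optimal assignment on a sample and extending it to the other variables is a standard method for dense instances~\cite{AKK99,GGR98,MS08}. Our division into greedy phases follows the Max-Cut algorithm of Goldreich, Goldwasser, and Ron~\cite{GGR98}. Barak, Hardt, Holenstein, and Steurer~\cite{BHHS11} proved a subsampling theorem for sparser instances under a regularity assumption, and sampling according to degree was used for Max-Cut in~\cite{BDV18}. The instances that arise from online testers can be very irregular, and their variables (the erased indices) are not known in advance, so we give a direct analysis.

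\paragraph{Short proofs of proximity}
Gur and Rothblum~\cite{GR18} showed that a proof of logarithmic length, read in full, can reduce the query complexity of testing exponentially; see also~\cite{FGL14}. The pointer in Section~\ref{sec:budget} is a proof of this kind. We design the underlying property so that the lower bound is linear and the verifier withstands online corruptions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$ and $\N=\{1,2,\dots\}$. Logarithms are to base 2, the symbol $\circ$ denotes concatenation, and $x_S$ is the restriction of $x$ to the index set $S$. The fraction of indices on which $x$ and $y$ differ is $\delta(x,y)$.

\paragraph{Property testing}
A property is a set $\cP=\bigcup_n\cP_n$ with $\cP_n\subseteq\Sigma^n$. A string $x\in\Sigma^n$ is \emph{$\eps$-far} from $\cP$ if $\delta(x,y)\ge\eps$ for all $y\in\cP_n$. An \emph{$\eps$-tester} gets $n$ and query access to $x$. It accepts members of $\cP$ and rejects $\eps$-far strings, each with probability at least $2/3$. Query complexity is measured in the worst case. A tester is \emph{nonadaptive} if its coins alone determine its queries.

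\begin{definition}[Offline testers~\cite{DRTV18,PRR06}]
A string in $(\Sigma\cup\{\perp\})^n$ is \emph{$\alpha$-erased} if it contains at most $\alpha n$ symbols $\perp$. A \emph{completion} replaces each $\perp$ by a symbol of $\Sigma$. An \emph{$\alpha$-offline-erasure-resilient $\eps$-tester} gets an $\alpha$-erased string. With probability at least $2/3$, it accepts if some completion is in $\cP$ and rejects if all completions are $\eps$-far from $\cP$. An \emph{$(\alpha,\eps)$-tolerant tester} is an $\eps$-tester that also accepts, with probability at least $2/3$, each string within distance $\alpha$ of $\cP$.
\end{definition}

\begin{definition}[Online testers~\cite{KRV23}]
A \emph{$t$-online-erasure oracle} answers queries from its own copy of the input. After each answer, it may overwrite up to $t$ entries of that copy with $\perp$. A \emph{$t$-online-corruption oracle} overwrites them with symbols of $\Sigma$. The oracle knows the input, the tester, and the past, but not the tester's future coins. A \emph{$t$-online-erasure-resilient} (or \emph{$t$-online-corruption-resilient}) \emph{$\eps$-tester} meets the requirements of an $\eps$-tester for the original input against every such oracle.
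\end{definition}

Resilience to corruptions implies resilience to erasures, since $\perp$ can be read as a fixed symbol. Our online testers toss each coin only when they need it.

\paragraph{Tools for lower bounds}
All our constructions use the following standard code.

\begin{lemma}[A sparse generator matrix]\label{lem:matrix}
For each $k\in\N$, there is a matrix $M_k\in\mathbb F_2^{2k\times k}$ with at most three ones per row, in which every set of at most $k/3600$ rows is linearly independent.
\end{lemma}
\begin{proof}
Let each row be the sum of three independent uniform unit vectors. A given set of $s$ rows sums to zero only if its $3s$ unit vectors can be split into equal pairs. There are at most $(3s)^{3s/2}$ pairings, and each succeeds with probability $k^{-3s/2}$. For $1\le s\le k/3600$, the expected number of sets of $s$ rows that sum to zero is thus at most
\[
(2ek/s)^s(3s/k)^{3s/2}\le\big(29\sqrt{s/k}\big)^s<2^{-s}.
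\]
These expectations add up to less than 1.
\end{proof}

Let $\cC_k=\{M_k\pi:\pi\in\mathbb F_2^k\}\subseteq\zo^{2k}$. Then $|\cC_k|\le2^k$, and any $k/3600$ or fewer coordinates of a uniform element of $\cC_k$ are independent uniform bits.

For $u\in\zo^m$ and $N\ge m$, let $\rep_N(u)$ consist of the first $N$ bits of $u\circ u\circ\cdots$. Each coordinate of $u$ has at least $\lfloor N/m\rfloor\ge N/(2m)$ copies in it. Hence $\delta(\rep_N(u),\rep_N(v))\ge\delta(u,v)/2$.

\begin{lemma}[Lower bound criterion]\label{lem:hard}
Let $m\ge500$ and $\max(m,n/2)\le N\le n$, and let $\cF\subseteq\zo^m$ have size at most $2^{0.51m}$. Suppose each member of $\cP_n\subseteq\zo^n$ ends with $\rep_N(v)$ for some $v\in\cF$. Let $\cD$ be a distribution on $\cF$ such that
\begin{equation}\label{eq:indep}
\Pr_{u\sim\cD}[u_S=a]\ge0.9\cdot2^{-|S|}\qquad\text{for all }S\subseteq[m]\text{ with }|S|\le Q\text{ and all }a\in\zo^S.
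\end{equation}
Fix $z\in\{0,1,\perp\}^{n-N}$. Suppose an algorithm accepts $z\circ\rep_N(u)$ when $u$ is in the support of $\cD$, and rejects it when all its completions are $\frac1{40}$-far from $\cP$, each with probability at least $2/3$. Then the algorithm makes more than $Q$ queries.
\end{lemma}
\begin{proof}
A Hamming ball of radius $m/10$ has at most $2^{0.47m}$ points. So a uniform $u\in\zo^m$ is $\frac1{10}$-far from $\cF$ with probability at least $1-2^{-0.02m}\ge0.99$. For such $u$, all completions of $z\circ\rep_N(u)$ have distance at least $\frac1{10}\cdot\frac12\cdot\frac Nn\ge\frac1{40}$ from $\cP_n$. The algorithm therefore rejects with probability at least $0.66$ when $u$ is uniform.

Suppose it makes at most $Q$ queries. With its coins fixed, it is a decision tree of depth at most $Q$ on the bits of $u$. By \eqref{eq:indep}, each leaf is at least $0.9$ times as likely under $\cD$ as under the uniform distribution. The rejection probability under $\cD$ is then at least $0.9\cdot0.66>1/3$, a contradiction.
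\end{proof}

\section{Query complexity separation}\label{sec:sep}

This section gives the lower bound half of our characterization.

\begin{theorem}[Query complexity separation]\label{thm:sep}
For all $r=r(n)\in\N$ and $\alpha=\alpha(n)\in(0,1)$, there is a property $\cP\subseteq\zo^*$ with the following features.
\begin{enumerate}
\item For all $\eps\in(0,1)$ and $0\le t\le\eps^2r/2400$, it has a nonadaptive $t$-online-corruption-resilient $\eps$-tester with at most $20/\eps$ queries.
\item For all $\eps\le\frac1{40}$, every $\alpha$-offline-erasure-resilient $\eps$-tester for $\cP$ makes at least $\big\lfloor\frac{\alpha n}{14400r}\big\rfloor$ queries. So does every $(\alpha,\eps)$-tolerant tester.
\end{enumerate}
\end{theorem}

Item 2 remains true for every larger erasure fraction. Thus $\alpha=\Theta(1/\log^{(\ell)}(n/r))$ recovers \eqref{eq:klr}, with only the first power of the iterated logarithm. Taking $r=\lceil2400/\eps^2\rceil$ gives the following.

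\begin{corollary}
For all constants $\alpha\in(0,1)$ and $\eps\le\frac1{40}$, some property has a $1$-online-corruption-resilient $\eps$-tester with $O(1/\eps)$ queries, while $\alpha$-offline-erasure-resilient $\eps$-testing and $(\alpha,\eps)$-tolerant testing both require $\Omega(n)$ queries.
\end{corollary}

\begin{definition}[The encoding]\label{def:enc}
Let $k,r\in\N$ satisfy $kr\le n/4$, and put $N=n-kr$. For $\pi\in\zo^k$, define
\[
\Enc(\pi)=\underbrace{\pi_1\cdots\pi_1}_{r}\circ\dots\circ\underbrace{\pi_k\cdots\pi_k}_{r}\circ\rep_N(M_k\pi).
\]
Let $I_j=\{(j-1)r+1,\dots,jr\}$ be the block holding $\pi_j$. For $i\in[n]$, let $\Gamma(i)\subseteq[k]$ be the set, of size at most 3, such that $\Enc(\pi)_i=\bigoplus_{j\in\Gamma(i)}\pi_j$ for all $\pi$.
\end{definition}

\begin{lemma}[Testing the encoding]\label{lem:enc}
For all $\eps\in(0,1)$ and $t\le\eps^2r/2400$, the image of $\Enc$ has a nonadaptive $t$-online-corruption-resilient $\eps$-tester with at most $20/\eps$ queries.
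\end{lemma}

We derive the theorem first and prove the lemma in Section~\ref{sec:enc}.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Set $k=\lfloor\alpha n/(4r)\rfloor$. If $k<3600$, the bound in Item 2 is zero, and we take $\cP_n=\zo^n$. Otherwise, let $\cP_n$ be the image of $\Enc$. Item 1 is Lemma~\ref{lem:enc}.

For Item 2, apply Lemma~\ref{lem:hard} with $m=2k$, $\cF=\cC_k$, the uniform distribution on $\cC_k$, and $Q=k/3600$. For erasure-resilient testers, take $z={\perp}^{kr}$. Each string $z\circ\rep_N(u)$ is $\alpha$-erased, and it has a completion in $\cP_n$ when $u\in\cC_k$. For tolerant testers, take $z=0^{kr}$. Then $z\circ\rep_N(u)$ is within distance $\alpha$ of $\cP_n$ when $u\in\cC_k$. In both cases, more than $k/3600\ge\lfloor\alpha n/(14400r)\rfloor$ queries are needed.
\end{proof}

\subsection{Testing the encoding (proof of Lemma~\ref{lem:enc})}\label{sec:enc}

\begin{algorithm}[H]
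\caption{Online tester for the image of $\Enc$}\label{alg:enc}
\begin{algorithmic}[1]
\For{$\lceil4/\eps\rceil$ rounds}
\State query a uniform index $i\in[n]$
\State for each $j\in\Gamma(i)$, query an independent uniform index $a_j\in I_j$
\State \textbf{reject} if the answers violate $x_i=\bigoplus_{j\in\Gamma(i)}x_{a_j}$
\EndFor
\State \textbf{accept}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
Algorithm~\ref{alg:enc} makes $q\le20/\eps$ queries. Suppose first that there is no adversary. Encodings are always accepted. Let $x$ be $\eps$-far from all encodings. Let $\pi_j$ be a majority value of $x$ on $I_j$, and let $\rho_j\le1/2$ be the fraction of $I_j$ that holds the other value. In one round, $x_i\ne\Enc(\pi)_i$ with probability at least $\eps$. For each fixed $i$,
\[
\Pr\Big[\bigoplus_{j\in\Gamma(i)}x_{a_j}=\Enc(\pi)_i\Big]=\frac12+\frac12\prod_{j\in\Gamma(i)}(1-2\rho_j)\ge\frac12.
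\]
So $x$ is accepted with probability at most $(1-\eps/2)^{4/\eps}<1/6$.

An adversary changes at most $qt$ entries. Given the past, each query is uniform on a set of at least $r$ indices. The probability that some query hits a changed entry is therefore at most $q^2t/r\le1/6$, and the total error probability is at most $1/3$.
\end{proof}

\section{A matching upper bound}\label{sec:sim}

We now convert an arbitrary online tester into an offline tester with the same proximity parameter.

\begin{theorem}[From online to offline testers]\label{thm:sim}
Let $\cP$ be a property over an alphabet of size $\sigma\ge2$, and let $q,t\in\N$. Suppose $\cP$ has a $t$-online-erasure-resilient $\eps$-tester $\cT$ with $q$ queries on inputs of length $n$. Then, for every $\alpha\in(0,1)$, it has a nonadaptive $\alpha$-offline-erasure-resilient $\eps$-tester with
\[
\sigma^{O(q)}\cdot\Big(1+\frac{\alpha n}t\Big)
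\]
queries. If $\cT$ is nonadaptive, the factor $\sigma^{O(q)}$ improves to $\poly(q,\sigma)$.
\end{theorem}

Combining this with Theorem~\ref{thm:sep} for $r=\lceil2400t/\eps^2\rceil$, we get the characterization.

\begin{corollary}[The optimal separation]
Fix constants $\eps\le\frac1{40}$ and $q\ge20/\eps$, and suppose $\alpha n/t$ exceeds a sufficiently large constant. Among binary properties with a $q$-query $t$-online-erasure-resilient $\eps$-tester, the largest query complexity of $\alpha$-offline-erasure-resilient $\eps$-testing is $\Theta(\alpha n/t)$. The same holds with online corruptions in place of online erasures.
\end{corollary}

The proof of Theorem~\ref{thm:sim} goes through the following notion.

\begin{definition}[Spread function]\label{def:spread}
Let $q,B\in\N$ and $\kappa>0$. A function $p:\Sigma^n\to[0,1]$ is \emph{$(q,B,\kappa)$-spread} if it can be written as $p(y)=\sum_\tau\nu(\tau)f_\tau(y)$, where $\nu$ is a probability distribution on a finite set and:
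\begin{enumerate}
\item each $f_\tau:\Sigma^n\to[0,B]$ depends only on a set $V_\tau$ of at most $q$ coordinates;
\item the numbers $d(U)=\Pr_{\tau\sim\nu}[U\subseteq V_\tau]$ and $d(a)=d(\{a\})$ satisfy
\begin{equation}\label{eq:spread}
d(U)\le\kappa^{|U|-1}\sum_{a\in U}d(a)\qquad\text{for all nonempty }U\subseteq[n].
\end{equation}
\end{enumerate}
\end{definition}

Note that $\sum_{a\in[n]}d(a)\le q$.

\begin{lemma}[Spreading lemma]\label{lem:spread}
For every $q$-query tester $\cT$ and every $t\in\N$, there is a $t$-online-erasure oracle $\cA$ such that $p(y)=\Pr[\cT\text{ accepts }y\text{ against }\cA]$ is $(q,\sigma^q,q/t)$-spread. If $\cT$ is nonadaptive, then $p$ is $(q,1,q/t)$-spread.
\end{lemma}

\begin{lemma}[Completion lemma]\label{lem:complete}
For every $(q,B,\kappa)$-spread function $p$ and every $\alpha\in(0,1)$, there is a nonadaptive algorithm that makes $\poly(q,\sigma,B)\cdot(1+\kappa\alpha n)$ queries to an $\alpha$-erased string $x$ and behaves as follows with probability at least $2/3$. It accepts if some completion $y$ of $x$ has $p(y)\ge2/3$, and it rejects if every completion has $p(y)\le1/3$.
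\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Take $p$ from Lemma~\ref{lem:spread}. Since $\cT$ is correct against $\cA$, we have $p\ge2/3$ on $\cP_n$ and $p\le1/3$ on strings that are $\eps$-far from $\cP$. The algorithm of Lemma~\ref{lem:complete} is therefore the required tester.
\end{proof}

\subsection{Proof of the spreading lemma (Lemma~\ref{lem:spread})}\label{sec:spread}

A \emph{history} $h$ is a sequence of queries and answers. The coins of $\cT$ are \emph{consistent} with $h$ if $\cT$, run with these coins and given the answers in $h$, makes the queries in $h$. Let $\mu_h(i)$ be the probability that the next query is $i$, conditioned on the coins being consistent with $h$.

We use the oracle of~\cite{KLR25}. After each nonempty history $h$, the oracle $\cA$ erases the $\min(t,n)$ indices with the largest values of $\mu_h$, breaking ties by index. Its actions depend only on the history. Call a query \emph{fresh} if its index has been neither erased nor queried before. The answer to any other query is determined by the history. Moreover,
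\begin{equation}\label{eq:flat}
\mu_h(i)\le\frac1{t+1}\qquad\text{whenever $h$ is nonempty and a query to $i$ would be fresh after $h$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
In the \emph{blind run}, $\cT$ interacts with $\cA$, but each fresh query is answered by an independent uniform symbol of $\Sigma$. Let $\tau$ be the final history together with the verdict, let $\nu$ be its distribution, and let $V_\tau$ be its set of fresh queries. If $c(\tau)$ is the probability that the coins are consistent with $\tau$ and yield its verdict, then $\nu(\tau)=c(\tau)\sigma^{-|V_\tau|}$.

On a real input $y$, the outcome $\tau$ has probability $c(\tau)$ if $y$ agrees with the fresh answers in $\tau$, and probability 0 otherwise. Set $f_\tau(y)=\sigma^{|V_\tau|}$ if $\tau$ is accepting and $y$ agrees with its fresh answers, and $f_\tau(y)=0$ otherwise. Then $p=\sum_\tau\nu(\tau)f_\tau$.

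It remains to check \eqref{eq:spread}. Let $F_{a,j}$ be the event that query $j$ of the blind run is a fresh query to $a$. Then $\sum_j\Pr[F_{a,j}]=d(a)$. Given a history $h$ of the blind run, the next query is $i$ with probability $\mu_h(i)$. So, by \eqref{eq:flat}, for $j\ge2$ the event $F_{a,j}$ has probability at most $1/t$ given any history of length $j-1$. If $U\subseteq V_\tau$, then $F_{a,j}$ occurs for some $a\in U$ and some $j$ such that the other elements of $U$ are freshly queried at distinct later steps. There are at most $q^{|U|-1}$ choices of these steps. Given $F_{a,j}$, each choice has probability at most $t^{-(|U|-1)}$. Summing over $a$ and $j$ proves \eqref{eq:spread} with $\kappa=q/t$.

If $\cT$ is nonadaptive, then $\mu_h$ does not depend on the answers in $h$. The query sequence then determines the erasures and the set of fresh queries. In this case, let $\tau$ be the query sequence alone, and let $f_\tau(y)\in[0,1]$ be the probability of accepting $y$ given $\tau$. The distribution of $V_\tau$ is unchanged, so \eqref{eq:spread} still holds.
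\end{proof}

\subsection{Proof of the completion lemma (Lemma~\ref{lem:complete})}

Let $E$ be the set of erased indices of $x$. The algorithm knows the representation of $p$, but it does not know $E$. Write $y^{i\gets b}$ for $y$ with its $i$-th symbol replaced by $b$, and define
\[
g_i(y,b)=\sum_{\tau:\,i\in V_\tau}\nu(\tau)f_\tau(y^{i\gets b}).
\]
When the other symbols are fixed, the best value for $y_i$ is a maximizer of $g_i(y,\cdot)$. We will estimate $g_i$ from the values of $y$ on a random set that has few elements in $E$. The parameters are
\begin{gather*}
D=360Bq^2,\qquad L=1440^2\sigma^2B^2q^3,\qquad A=20DLq\kappa\alpha n,\\
R=\big\lceil72B^2(A\ln\sigma+\ln20)\big\rceil,\\
\Lambda(a)=L\kappa\big(1+\alpha n\,d(a)\big),\qquad\lambda(a)=\min\{1,\Lambda(a)\}\qquad(a\in[n]).
\end{gather*}

\paragraph{Setup}
The following random choices involve no queries.
\begin{enumerate}
\item Give each $i\in[n]$ an independent uniform \emph{phase} $\phi(i)\in[D]$.
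\item Draw independent sets $S_1,\dots,S_D\subseteq[n]$. Each contains every $a$ independently with probability $\lambda(a)$.
\item For each $i\in[n]$, define
\[
\nu_i(\tau)=\begin{cases}\nu(\tau)\big/\prod_{a\in V_\tau\setminus\{i\}}\lambda(a)&\text{if }i\in V_\tau\text{ and }V_\tau\setminus\{i\}\subseteq S_{\phi(i)},\\0&\text{otherwise,}\end{cases}
\]
and $X_i=\sum_\tau\nu_i(\tau)$. If $X_i>0$, draw $\tau_{i,1},\dots,\tau_{i,L}$ independently from $\nu_i/X_i$ and set
\[
\hat g_i(y,b)=\frac{X_i}L\sum_{s=1}^Lf_{\tau_{i,s}}(y^{i\gets b}),\qquad N_i=\bigcup_{s=1}^LV_{\tau_{i,s}}\setminus\{i\}.
\]
If $X_i=0$, set $\hat g_i=0$ and $N_i=\emptyset$.
\end{enumerate}
The value $\hat g_i(y,b)$ depends on $y$ only through $y_{N_i}$. Also, $N_i\subseteq S_{\phi(i)}$ and $|N_i|\le qL$.

\paragraph{Advice}
An \emph{advice string} is a tuple $z=(z_1,\dots,z_D)$ with $z_l\in\Sigma^{S_l\cap E}$. It defines a completion $y[z]$ of $x$ as follows. For $i\in E$, evaluate $\hat g_i(\cdot,b)$ using $x$ on $N_i\setminus E$ and $z_{\phi(i)}$ on $N_i\cap E$, and let $y[z]_i$ be the maximizing $b$. Ties are always broken by a fixed order on $\Sigma$.

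\begin{algorithm}[H]
\caption{Offline algorithm for a spread function $p$}\label{alg:off}
\begin{algorithmic}[1]
\State perform the setup
\State draw $\tau_1,\dots,\tau_R$ independently from $\nu$
\State for each $s\in[R]$ and each $i\in V_{\tau_s}$, query $x$ on $\{i\}\cup N_i$
\State \textbf{accept} if some advice string $z$ has $\hat p(z):=\frac1R\sum_{s}f_{\tau_s}(y[z])\ge\frac12$; otherwise \textbf{reject}
\end{algorithmic}
\end{algorithm}

The last step needs no further knowledge of $E$. Indeed, $\hat p(z)$ depends only on the answers received and on the entries of $z$ at indices that were queried and found erased.

We first bound the error of the estimates $\hat g_i$.

\begin{claim}\label{clm:est}
Fix $\phi$, an index $i$, a string $y\in\Sigma^n$, and $b\in\Sigma$. Let $\bar d(i)=d(i)+\frac1{\alpha n}$. Then
\[
\Ex\big|\hat g_i(y,b)-g_i(y,b)\big|\le3B\,\bar d(i)\sqrt{q/L}.
\]
\end{claim}
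\begin{proof}
In this proof, $\tau$ and $\tau'$ range over terms whose sets contain $i$. Write $W_\tau=V_\tau\setminus\{i\}$ and
\[
Z_\tau=\prod_{a\in W_\tau}\frac{\mathbf 1[a\in S_{\phi(i)}]}{\lambda(a)},\qquad G=\sum_\tau\nu(\tau)Z_\tau f_\tau(y^{i\gets b}).
\]
Since $\Ex Z_\tau=1$, we have $\Ex G=g_i(y,b)$ and $\Ex X_i=d(i)$. Using $0\le\frac1{\lambda(a)}-1\le\frac1{\Lambda(a)}$, we get
\[
0\le\operatorname{Cov}(Z_\tau,Z_{\tau'})=\prod_{a\in W_\tau\cap W_{\tau'}}\frac1{\lambda(a)}-1\le\sum_{\emptyset\ne U\subseteq W_\tau\cap W_{\tau'}}\ \prod_{a\in U}\frac1{\Lambda(a)}.
\]
For nonempty $U$ with $i\notin U$, condition \eqref{eq:spread} gives
\[
d(U\cup\{i\})\le\kappa^{|U|}\Big(d(i)+\sum_{a\in U}d(a)\Big)\le\kappa^{|U|}\,\bar d(i)\Big(1+\alpha n\sum_{a\in U}d(a)\Big)\le\bar d(i)\prod_{a\in U}\frac{\Lambda(a)}L.
\]
Summing over $\tau'$ first, we obtain
\begin{align*}
\Var G&\le B^2\sum_\tau\nu(\tau)\sum_{\emptyset\ne U\subseteq W_\tau}d(U\cup\{i\})\prod_{a\in U}\frac1{\Lambda(a)}\\
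&\le B^2\,d(i)\,\bar d(i)\big((1+1/L)^q-1\big)\le B^2\,\bar d(i)^2\cdot\frac{2q}L,
\end{align*}
where the last step uses $L\ge q$. Thus $\Ex|G-g_i(y,b)|\le B\bar d(i)\sqrt{2q/L}$.

Given $S_{\phi(i)}$, the estimate $\hat g_i(y,b)$ is an average of $L$ independent variables in $[0,BX_i]$ with mean $G$. Hence $\Ex|\hat g_i(y,b)-G|\le B\Ex[X_i]/\sqrt L=Bd(i)/\sqrt L$. Adding the two bounds proves the claim.
\end{proof}

Next we show that some advice string describes an almost optimal completion.

\begin{claim}\label{clm:greedy}
Let $y^0$ maximize $p$ among the completions of $x$. With probability at least $9/10$ over the setup, some advice string $z$ satisfies $p(y[z])\ge p(y^0)-\frac1{12}$.
\end{claim}
\begin{proof}
Let $E_l=\{i\in E:\phi(i)=l\}$. For $l=1,\dots,D$, obtain $y^l$ from $y^{l-1}$ by replacing, simultaneously for all $i\in E_l$, the $i$-th symbol with the maximizer of $\hat g_i(y^{l-1},\cdot)$. Let $z_l$ be the restriction of $y^{l-1}$ to $S_l\cap E$. Each erased index is updated exactly once, so $y^D=y[z]$.

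Fix $l$ and $\tau$, and let $c_{l,\tau}=|V_\tau\cap E_l|$. The two quantities
\[
f_\tau(y^l)-f_\tau(y^{l-1})\qquad\text{and}\qquad\sum_{i\in V_\tau\cap E_l}\Big(f_\tau\big((y^{l-1})^{i\gets y^l_i}\big)-f_\tau(y^{l-1})\Big)
\]
are equal if $c_{l,\tau}\le1$. Otherwise, they differ by at most $(c_{l,\tau}+1)B\le3B\binom{c_{l,\tau}}2$. Averaging over $\tau\sim\nu$ gives
\[
p(y^l)-p(y^{l-1})\ge\sum_{i\in E_l}\Big(g_i(y^{l-1},y^l_i)-g_i(y^{l-1},y^{l-1}_i)\Big)-3B\sum_\tau\nu(\tau)\binom{c_{l,\tau}}2.
\]
Because $y^l_i$ maximizes $\hat g_i(y^{l-1},\cdot)$, the term for $i$ in the first sum is at least
\[
-\sum_{b\in\Sigma}\big|\hat g_i(y^{l-1},b)-g_i(y^{l-1},b)\big|.
\]
Condition on $\phi$ and on all choices belonging to phases before $l$. This fixes $y^{l-1}$ and does not affect the distribution of $S_l$ or of the $\tau_{i,s}$ with $i\in E_l$. So Claim~\ref{clm:est} applies to each of these absolute values.

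We now sum over $l$ and take expectations. We have $\sum_{i\in E}\bar d(i)\le q+1\le2q$. Two distinct indices share a phase with probability $1/D$, so $\Ex\sum_l\binom{c_{l,\tau}}2\le q^2/(2D)$. Therefore
\[
\Ex\big[p(y^0)-p(y^D)\big]\le6\sigma Bq\sqrt{\frac qL}+\frac{3Bq^2}{2D}=\frac1{240}+\frac1{240}=\frac1{120}.
\]
The difference $p(y^0)-p(y^D)$ is nonnegative by the choice of $y^0$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Algorithm~\ref{alg:off} is nonadaptive and makes at most $Rq(1+qL)=\poly(q,\sigma,B)(1+\kappa\alpha n)$ queries. The expected length of an advice string is
\[
\Ex\sum_{l=1}^D|S_l\cap E|\le D\sum_{a\in E}\Lambda(a)\le DL\kappa\alpha n(1+q)\le A/10.
\]
So, with probability at least $9/10$, there are at most $\sigma^A$ advice strings. Fix such a setup. For each $z$, the value $\hat p(z)$ is an average of $R$ independent variables in $[0,B]$ with mean $p(y[z])$. By Hoeffding's inequality and a union bound,
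\[
\Pr\Big[\exists z:\ |\hat p(z)-p(y[z])|>\tfrac1{12}\Big]\le2\sigma^A\exp\Big(-\frac R{72B^2}\Big)\le\frac1{10}.
\]
Thus, with probability at least $7/10$, all these estimates are accurate to within $\frac1{12}$ and the conclusion of Claim~\ref{clm:greedy} holds. Assume this is the case. If some completion has $p\ge\frac23$, then some $z$ has $\hat p(z)\ge\frac23-\frac16=\frac12$. If all completions have $p\le\frac13$, then every $z$ has $\hat p(z)\le\frac5{12}$, because $y[z]$ is a completion.
\end{proof}

\section{Separation with more erasures online than offline}\label{sec:budget}

In this section, we resolve the open question of~\cite{KLR25}.

\begin{theorem}[Separation with a short pointer]\label{thm:budget}
There is an absolute constant $c>0$ such that the following holds. Let $r\in\N$ and $b=\lceil\log(n/r)\rceil$, and let $w$ be an even integer with $\max(b,7200)\le w\le n/(16r)$. There is a set $\cP_n\subseteq\zo^n$ with the following features.
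\begin{enumerate}
\item For all $\eps\in(0,1)$ and $t\le c\eps^5r$, it has a $t$-online-corruption-resilient $\eps$-tester with $O(w/\eps^4)$ queries.
\item For all $\eps\le\frac1{40}$, every $\eps$-tester makes more than $w/7200$ queries, even with no adversary.
\item For all $\eps\le\frac1{40}$ and $\alpha\ge8br/n$, every $\alpha$-offline-erasure-resilient $\eps$-tester makes at least $cn/r$ queries.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:budget}
Fix constants $\eps\le\frac1{40}$ and $C\ge1$, and let $1\le t=o(n)$. There are a binary property and $\alpha=\Theta\big(\frac tn\log\frac nt\big)$ such that the following hold for all large $n$. The query complexity of $\eps$-testing under $t$ online erasures or corruptions per query is $\Theta(\log(n/t))$. The query complexity $q$ of every such tester satisfies $qt\ge C\alpha n$. Every $\alpha$-offline-erasure-resilient $\eps$-tester makes $\Omega(n/t)$ queries.
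\end{corollary}
\begin{proof}
Take $r=\lceil t/(c\eps^5)\rceil$, $\alpha=8br/n$, and $w=57600\,b\lceil Cr/t\rceil=\Theta(\log(n/t))$. Since $n/r\to\infty$, we have $w\le n/(16r)$ for large $n$. Item 2 gives $qt>wt/7200\ge C\alpha n$, and the remaining claims follow directly from Items 1--3.
\end{proof}

Item 2 also holds against the oracle that erases the input from left to right at rate $t$, since a standard tester can simulate that oracle. So the accumulated erasures can really be made. Taking a larger $w$ makes the ratio $qt/(\alpha n)$ unbounded. For instance, with $t=1$ and $w=\Theta(\log^2n)$, online testers need and can withstand $\Theta(\log^2n)$ rounds of erasures, whereas $O(\log n)$ offline erasures force $\Omega(n)$ queries.

\subsection{The hidden partition property}

Let $K=2^b$ and $N=n-8br\ge n/2$. Let $m$ be the largest multiple of $w$ that is at most $n/(2r)$. Then
\[
\max\{8w,\ n/(4r)\}\le m\le K\le2^w\qquad\text{and}\qquad b\le\log(4m)+1\le m/100.
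\]
Say that a partition of $[m]$ into blocks of size $w$ \emph{scatters} a set $S$ if each block contains at most $w/7200$ elements of $S$.

\begin{claim}\label{clm:part}
Let $\beta=2^{-21600}$. There are partitions $\Pi_1,\dots,\Pi_K$ of $[m]$ into blocks of size $w$ such that every set of size at most $\beta m$ is scattered by at least $0.9K$ of them.
\end{claim}
\begin{proof}
Choose each partition independently by cutting a uniform permutation of $[m]$ into consecutive blocks. Fix $S$ with $|S|\le\beta m$. Any $s$ specified positions of the permutation all hold elements of $S$ with probability at most $\beta^s$. A given block thus contains more than $w/7200$ elements of $S$ with probability at most $2^w\beta^{w/7200}=4^{-w}$. So a partition fails to scatter $S$ with probability at most $m4^{-w}\le2^{-w}$. The probability that, for some $S$, at least $K/10$ partitions fail is at most $2^m2^K2^{-wK/10}<1$.
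\end{proof}

Let $\cF_j$ be the set of $u\in\zo^m$ whose restriction to each block of $\Pi_j$, read in increasing order, belongs to $\cC_{w/2}$. Choose $z_1,\dots,z_K\in\zo^{8br}$ with pairwise distances at least $1/4$. They can be picked greedily, because a ball of relative radius $1/4$ contains at most $2^{0.82\cdot8br}\le2^{8br-b}$ strings.

\begin{definition}[Hidden partition property]
Let $\cP_n=\{z_j\circ\rep_N(u):j\in[K],\ u\in\cF_j\}$. The first $8br$ indices form the \emph{pointer} and the others form the \emph{data}.
\end{definition}

Each block of $\Pi_j$ determines a \emph{$j$-cell}, the set of data indices that hold copies of its coordinates. The $j$-cells partition the data. Each has at least $wr$ indices, since $N\ge mr$. Each has at most $2^{w/2}$ \emph{legal contents}, one for every word of $\cC_{w/2}$.

\subsection{Proof of the separation (Theorem~\ref{thm:budget})}

We begin with the two lower bounds.

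\begin{proof}[Proof of Theorem~\ref{thm:budget}, Items 2 and 3]
We apply Lemma~\ref{lem:hard} with $\cF=\bigcup_j\cF_j$, which has size at most $2^{b+m/2}\le2^{0.51m}$. If $u$ is uniform in $\cF_j$, then its blocks are independent uniform words of $\cC_{w/2}$. Hence $u_S$ is uniform whenever $\Pi_j$ scatters $S$.

For Item 2, take $z=z_1$ and let $\cD$ be uniform on $\cF_1$. Every set of size at most $w/7200$ is scattered, so \eqref{eq:indep} holds with $Q=w/7200$.

For Item 3, take $z={\perp}^{8br}$, and let $\cD$ choose a uniform $j\in[K]$ and then a uniform $u\in\cF_j$. The string $z\circ\rep_N(u)$ is $\alpha$-erased and has a completion in $\cP_n$. By Claim~\ref{clm:part}, condition \eqref{eq:indep} holds with $Q=\beta m\ge\beta n/(4r)$.
\end{proof}

For the online tester, put $\gamma=\eps/120$. To \emph{probe a set $J$ at level $h$} is to query $\lceil h/\gamma^2\rceil$ independent uniform indices of $J$. The \emph{score} of a string $v\in\zo^J$ is then the fraction of the answers that disagree with $v$.

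\begin{claim}\label{clm:probe}
Let $h\ge1$, and let $\mathcal G\subseteq\zo^J$ have size at most $2^h$. Suppose $J$ is probed at level $h$, and at most $\gamma|J|$ corruptions are made before the probe ends. Then, for the original input $x$,
\[
\Ex\max_{v\in\mathcal G}\big|\mathrm{score}(v)-\delta(x_J,v)\big|\le2\gamma.
\]
\end{claim}
\begin{proof}
Let $s=\lceil h/\gamma^2\rceil$. With true answers, each score is an average of $s$ independent bits with mean $\delta(x_J,v)$. The standard maximal inequality for sub-Gaussian variables bounds the expected maximum deviation by $\sqrt{\ln(2|\mathcal G|)/(2s)}\le\gamma$. Corruptions change every score by at most the fraction of queries that hit corrupted entries. This fraction has expectation at most $\gamma$.
\end{proof}

\begin{algorithm}[H]
\caption{Online tester for the hidden partition property}\label{alg:ptr}
\begin{algorithmic}[1]
\State probe the pointer at level $b$; let $z_j$ have the smallest score, and call that score $\hat\Delta_0$
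\For{$\lceil1/\gamma^2\rceil$ rounds}
\State choose a $j$-cell with probability proportional to its size
\State probe it at level $w$ and record the smallest score of a legal content
\EndFor
\State let $\hat\Delta_1$ be the average of the recorded scores
\State \textbf{accept} if $\max(\hat\Delta_0,\hat\Delta_1)<\eps/2$; otherwise \textbf{reject}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:budget}, Item 1]
Choose $c$ so small that $t\le\gamma^5r/6$. Algorithm~\ref{alg:ptr} makes at most $2b/\gamma^2$ queries to the pointer and at most $6w/\gamma^4$ queries overall. So at most $\gamma\cdot8br$ corruptions occur while the pointer is probed, and at most $\gamma wr$ occur in the whole run. Claim~\ref{clm:probe} therefore applies to every probe, conditioned on everything before it.

For the index $j$ selected by the algorithm, let $\Delta_0$ be the distance of the original pointer from $z_j$. Let $\Delta_1$ be the distance of the original data from $\{\rep_N(u):u\in\cF_j\}$. The constraints on different $j$-cells are independent. Hence $\Delta_1$ is the mean distance of a random cell, chosen as in the algorithm, from its legal contents. The average of these distances over the chosen cells differs from $\Delta_1$ by at most $\gamma$ in expectation. With Claim~\ref{clm:probe}, this gives $\Ex|\hat\Delta_1-\Delta_1|\le3\gamma$.

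Let $\xi$ be the sum of $|\hat\Delta_1-\Delta_1|$ and the largest error among the scores of $z_1,\dots,z_K$. Then $\Ex\xi\le5\gamma$, so $\xi<15\gamma=\eps/8$ with probability at least $2/3$. Assume this event occurs.

If $x\in\cP_n$, then its true pointer scores below $1/8$ and every other $z_{j'}$ scores above $1/8$. The algorithm selects the right $j$, so $\Delta_0=\Delta_1=0$ and it accepts. If $x$ is $\eps$-far from $\cP_n$, then $\max(\Delta_0,\Delta_1)\ge\eps$ whichever $j$ is selected, and the algorithm rejects.
\end{proof}

\section{Randomness complexity separation}\label{sec:rand}

Finally, we extend the randomness separation of~\cite{KLR25} beyond $\sqrt n$. The property is binary, and the lower bound loses no logarithmic factor for testers with two-sided error.

\begin{theorem}[Randomness separation]\label{thm:rand}
Let $3600\le k\le n/2$ and $\cP_n=\{\rep_n(v):v\in\cC_k\}$.
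\begin{enumerate}
\item For all $\eps,\alpha\in(0,1)$, there is an $\alpha$-offline-erasure-resilient $\eps$-tester with $O(k/\eps)$ queries and $\log n+O(1)$ random bits.
\item For all $\eps\in(0,1)$ and $t\le\eps^2n/(10k)$, there is a $t$-online-erasure-resilient $\eps$-tester with $O(k/\eps)$ queries.
\item For all $\eps\le\frac1{40}$ and $t\in\N$, every $t$-online-erasure-resilient $\eps$-tester uses at least $(k/3600-1)\log(t+1)$ random bits.
\end{enumerate}
\end{theorem}

We use the derandomization of Goldreich and Sheffet, in the form recorded in~\cite{KLR25}.

\begin{fact}[\cite{GS10}; {\cite[Exercise 1.21]{Gol17}}]\label{fact:gs}
If a promise problem on $\Sigma^n$ has a $q$-query algorithm with error at most $1/4$, then it has a $q$-query algorithm with error at most $1/3$ that uses $\log n+\log\log|\Sigma|+O(1)$ random bits.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
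Query $s=\lceil4k/\eps\rceil\le5k/\eps$ independent uniform indices, and accept if some member of $\cP_n$ agrees with all answers other than $\perp$. In both models, inputs that should be accepted always are.

Consider an input that should be rejected, and fix $y\in\cP_n$. Offline, $y$ disagrees with at least $\eps n$ nonerased entries. Online, it disagrees at all times with at least $\eps n-st\ge\eps n/2$ nonerased entries. In both cases, the tester accepts with probability at most $2^k(1-\eps/2)^s\le2^ke^{-2k}<1/4$. This proves Item 2. Item 1 follows from Fact~\ref{fact:gs} for the alphabet $\{0,1,\perp\}$.

For Item 3, we follow the reduction of~\cite{KLR25}. Run a tester with $\rho$ random bits against the oracle $\cA$ of Section~\ref{sec:spread}. By \eqref{eq:flat}, each fresh query after the first shrinks the set of consistent coin sequences by a factor of at least $t+1$. So there are at most $1+\rho/\log(t+1)$ fresh queries. A standard tester can simulate the interaction while making only these queries. Lemma~\ref{lem:hard}, with $N=n$ and the uniform distribution on $\cF=\cC_k$, gives $1+\rho/\log(t+1)>k/3600$.
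\end{proof}

\end{document}
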